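\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\title{When One Simple Equation Is Enough: The Range of the Simple Equations Method (SEsM)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which solutions the Simple Equations Method (SEsM) can produce for the traveling-wave equations $u^{(n)}=c_0u^p+(\text{terms of lower weight})$, where $n\ge3$ and $p\ge2$. We allow any finite number of simple equations with variable coefficients, each either of order at most two or linear of any order. Every nonconstant solution obtained in this way satisfies one autonomous equation of first order. If $p-1$ divides $n$, one Riccati or Weierstrass equation suffices. For the Kuramoto--Sivashinsky and Nikolaevskiy equations, and for almost all $p$ when $n$ is odd, the simple equations may have any order below $n$. As a consequence we exhibit a method which is not a specific case of the finite SEsM.
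\end{abstract}

\section{Introduction}
Most nonlinear models of waves are not integrable, and their exact solutions are usually sought by an ansatz. In Kudryashov's Method of Simplest Equation \cite{k05} the solution is expressed through a solution of an equation of lower order. The Simple Equations Method (SEsM) of Vitanov and co-authors \cite{v21} admits several simple equations and a preliminary transformation. Dimitrova \cite{d25} showed that the Jacobi Elliptic Function Expansion (with the F-expansion), Modified Simple Equation, Trial Function, General Projective Riccati Equations and First Integral methods are specific cases of SEsM. She closed with the problem of finding methods which are not.

Such inclusions do not say whether the additional freedom of SEsM ever gives an additional solution. The known completeness results assume in advance that the solution is of a special kind. Eremenko \cite{e06} found all traveling waves of the Kuramoto--Sivashinsky equation which are meromorphic in the plane, by a method that applies to many other equations. Musette and Conte \cite{mc03} and Demina \cite{dem} find the solutions which satisfy an autonomous first-order equation. Llibre and Valls \cite{lv} excluded Darboux integrability for the Michelson system, the Kuramoto--Sivashinsky case without dispersion. A solution built from several simple equations need not be meromorphic, and need not satisfy any lower-order equation with constant coefficients. So these results do not bound SEsM.

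A bound requires irreducibility in the sense of Painlev\'e, which is closely related to strong minimality. Nishioka \cite{ni} and Umemura \cite{um} proved it for the first Painlev\'e equation. Strong minimality is also known for generic equations \cite{df,ja} and for several special families, listed in \cite{df}. We know of no such result for the equations treated here.

Our goal is to prove a converse of the inclusions of \cite{d25} for a class of equations of arbitrary order: the whole finite SEsM reduces to its specific case with one simple equation and no transformation. Several tools are borrowed. Passing to transcendence degrees and to leading forms follows \cite{ni,um}. Proposition 1 is Bott's vanishing argument \cite{bott}, and the residue formula in Proposition 2 is of Camacho--Sad type \cite{cs}. Excluding invariant varieties through eigenvalues at singular points goes back to \cite{jo,ls,cp}. Proposition 6 uses the technique of \cite{e06,dem}. The main new steps are Propositions 2, 3 and 5.

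The text is organized as follows. In Sect.~2 we define the finite SEsM and state the Theorem. In Sect.~3 we study the leading part of the solved equation. In Sect.~4 we eliminate simple equations of higher order and variable coefficients. In Sect.~5 we complete the proof. Sect.~6 gives cases where all lower orders are allowed, and Sect.~7 gives a method outside the finite SEsM. Concluding remarks are collected in Sect.~8.

\section{SEsM with Finitely Many Simple Equations}
In SEsM one transforms the unknown function, expresses the result through auxiliary functions, chooses simple equations for these, and solves an algebraic system for the parameters. We consider traveling waves $u(\xi)$, $\xi=x-ct$. If infinite series are admitted, every analytic solution is a power series in a solution of $v'=1$, and nothing lies outside SEsM. We therefore consider finite constructions.

\medskip\noindent
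{\bf Definition.} An {\em $r$-chain} is a sequence $\C=K_0\subset K_1\subset\dots\subset K_N$ of fields of meromorphic functions on a disc, closed under $d/d\xi$, in which every step is of one of two kinds:
\begin{description}
\item[(a)] $K_{i+1}$ has transcendence degree at most $r$ over $K_i$;
\item[(b)] $K_{i+1}$ is generated over $K_i$ by solutions of a linear differential equation with coefficients in $K_i$ and by their derivatives.
\end{description}
A function is {\em obtainable by SEsM of order $r$} if it lies in the last field of an $r$-chain. The disc may be shrunk at any time.

\medskip
This definition covers the following constructions.
\begin{enumerate}
\item Any algebraic simple equation of order at most $r$ gives a step (a). Its coefficients may involve all functions constructed earlier.
\item If $A(s)$ satisfies such an equation, or a linear one, over $\C(s)$, and $v\in K_i$, then $A(v)$ gives a step of the same kind by the chain rule. So algebraic operations, integration, and transformations such as $\exp$, $\ln$ and $\tan^{-1}$ are allowed.
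\item The methods of \cite{d25} have order at most $2$. The Jacobi functions, the elementary trial functions and the first integrals give steps of order $1$. The projective Riccati system gives a step of order $2$. The Modified Simple Equation Method is included when its auxiliary equation is linear or of order at most $2$. In general it is included for $r$ one less than the order of the solved equation.
\end{enumerate}

Fix integers $n\ge3$ and $p\ge2$. Put $m=n/(p-1)$ and give $u^{(j)}$ the weight $m+j$. The solved equation is
\begin{equation}\label{eq}
u^{(n)}=c_0u^p+Q(u,u',\dots,u^{(n-1)}),\qquad c_0\ne0,
\end{equation}
where $Q$ is any complex polynomial whose monomials have weight less than $m+n=pm$. In particular, $Q$ may contain all linear terms and all lower powers of $u$. The class contains the traveling-wave equations of
\[
\phi_t+f(\phi)\phi_x+\sum_{j=2}^{n+1}a_j\partial_x^j\phi=0\quad(\deg f=p-1),\qquad
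\phi_t=\sum_{j=1}^{n}a_j\partial_x^j\phi+f(\phi)\quad(\deg f=p),
\]
the first after one integration. Examples are the equations of Kuramoto--Sivashinsky ($n=3$, $p=2$), Kawahara ($n=4$, $p=2$), Swift--Hohenberg ($n=4$, $p=3$) and Nikolaevskiy ($n=5$, $p=2$).

Write $(a)_j=a(a+1)\cdots(a+j-1)$. After scaling $u$ we may assume $c_0=(m)_n$. The Fuchs indices of (\ref{eq}) other than $-1$ are the roots of the polynomial
\begin{equation}\label{chi}
\chi(\rho)=\frac{(m+1)_n-(m-\rho)_n}{\rho+1}.
\end{equation}
We say that {\em condition (G)} holds if the $n-1$ roots of $\chi$ are distinct and the Galois group of $\chi$ over $\Q$ permutes them doubly transitively. It depends only on $n$ and $p$.

\medskip\noindent
{\bf Theorem}\\
{\em Let $u$ be a nonconstant solution of (\ref{eq}) obtainable by SEsM of order $2$, or of order $n-1$ if (G) holds. Then:
\begin{enumerate}
\item[(i)] $F(u,u')=0$ for an irreducible polynomial $F$ with constant coefficients, monic in $u'$.
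\item[(ii)] If $p-1$ divides $n$, then $u$ is a rational function of a solution $v$ of $v'=v^2+a$ with $a\in\C$, or of $\wp(\xi-\xi_0)$ and $\wp'(\xi-\xi_0)$.
\item[(iii)] If $n$ is odd, then $F$ has weight at most $n(m+1)$, and at most $n$ such polynomials occur for a given equation.
\item[(iv)] If $n$ is odd and $p=2$, then $u$ is unique up to a shift of $\xi$, and
\[
u=\sum_{k=0}^na_kv^k\qquad\text{or}\qquad
u=\sum_{k=0}^{(n-1)/2}a_k\wp^k+\wp'\sum_{k=0}^{(n-3)/2}b_k\wp^k .
\]
\end{enumerate}}

\section{Invariant Cones of the Leading Part}
Let $x_0,\dots,x_{n-1}$ stand for $u,\dots,u^{(n-1)}$, and put $x_n=(m)_nx_0^p$. We use the vector fields
\[
D_0=\sum_{j=0}^{n-1}x_{j+1}\frac{\partial}{\partial x_j},\qquad
D=D_0+Q\frac{\partial}{\partial x_{n-1}},\qquad
E=\sum_{j=0}^{n-1}(m+j)x_j\frac{\partial}{\partial x_j}.
\]
Here $D$ represents (\ref{eq}), $D_0$ raises weights by $1$, and $D-D_0$ raises them by less than $1$.

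Put $e=p-1$ and $w_j=e(m+j)$. The group $\C^*$ acts by $h\cdot x=(h^{w_j}x_j)$, with generator $eE$. A {\em cone} is an algebraic set stable under this action. It is {\em invariant} if its ideal is stable under $D_0$. We use the following facts about a derivation of a finitely generated algebra in characteristic zero, or of a localization of one \cite{s66,s67}.
\begin{itemize}
\item The radical and the minimal primes of a stable ideal are stable.
\item The singular locus of an invariant variety is invariant.
\item The integral closure of a stable domain in a finite extension of its fraction field is stable.
\end{itemize}

The field $D_0$ is a multiple of $E$ exactly on the one-dimensional cone
\[
\Sigma=\{x:\ x_j=(m)_j\lambda^jx_0,\ \ x_0^{p-1}=\lambda^n\ \text{ for some }\lambda\}.
\]
Near each point of $\Sigma\setminus\{0\}$ we have local coordinates $\lambda,y_2,\dots,y_n$, defined by
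\[
\lambda=\frac{x_1}{mx_0},\qquad 1+y_j=\frac{x_j}{(m)_j\lambda^jx_0}.
\]
In these coordinates $\Sigma=\{y=0\}$. Logarithmic differentiation gives
\begin{equation}\label{loc}
E=\lambda\frac{\partial}{\partial\lambda},\qquad D_0=\lambda\big([1+(m+1)y_2]E+Y\big),
\end{equation}
where $Y$ is the vector field in the variables $y$ given by
\begin{equation}\label{Y}
Yy_j=(m+j)(y_{j+1}-y_j)-j(m+1)y_2(1+y_j),\qquad y_{n+1}:=y_n .
\end{equation}

The field $D_0-E$ vanishes at the point $P\in\Sigma$ with $x_j=(m)_j$. In the coordinates $x$, its linear part at $P$ has characteristic polynomial $(m+t)_n-p(m)_n=(m+t)_n-(m+1)_n$. By (\ref{loc}), its eigenvalues are $1$ and those of $Y'(0)$. Hence the eigenvalues of $Y'(0)$ are the numbers $-\rho$ with $\chi(\rho)=0$.

Every root of $\chi$ is nonzero and satisfies
\begin{equation}\label{key}
{\rm Re}\,\frac1\rho<\frac1{2m+2}.
\end{equation}
Indeed, otherwise $s=m-\rho$ satisfies $|s+1|\le m+1$. Then $|s|\le m+2$ and $|s+j|\le m+j$ for $j\ge1$. Since $n\ge3$, we get $|(s)_n|\le(m+2)(m+1)_{n-1}<(m+1)_n$, a contradiction.

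\medskip\noindent
{\bf Proposition 1}\\
{\em Let $\C^*$ act on $\C^M$ with positive integer weights $w_j$ and generator $E_1$. Let $X$ be a weighted homogeneous polynomial vector field, and let $V\ne\{0\}$ be a cone invariant under $X$. Then $X$ is a multiple of $E_1$ at some point of $V\setminus\{0\}$.}

\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item We may assume that $V$ is irreducible of dimension $k+1$. The case $k=0$ is clear. Let $k\ge1$, and suppose that $V\setminus\{0\}$ lies in the open set $U$ where $X$ and $E_1$ are independent.

\item Choose a $\C^*$-invariant Hermitian metric on $\C^M\setminus\{0\}$. Let $\alpha$ be the $(1,0)$-form on $U$ which equals $1$ on $E_1$ and vanishes on $X$ and on the orthogonal complement of $X,E_1$. It is $\C^*$-invariant. The contractions of $\bar\partial\alpha$ with the holomorphic fields $E_1$ and $X$ are $-\bar\partial(1)=0$ and $-\bar\partial(0)=0$. Both fields are tangent to $V$, so $(\bar\partial\alpha)^k$ restricts to zero on the smooth part of $V$.

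\item Let $\pi(z)=(z_j^{w_j})$, and let $\tilde V$ be a component of $\pi^{-1}(V)$ which maps onto $V$. It is the ordinary cone over a projective variety $W$ of dimension $k$. The form $\pi^*\alpha$ is a connection on the tautological bundle near $W$. Hence $\int_W(d\pi^*\alpha)^k$ is a nonzero multiple of $\deg W$. Only the $(k,k)$-part $(\bar\partial\pi^*\alpha)^k$ contributes to the integral, and it vanishes on $W$. This is a contradiction. \hfill$\square$
\end{enumerate}

\noindent
{\bf Proposition 2}\\
{\em The field $D_0$ has no invariant cone of dimension $2$.}

\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item Suppose that $V$ is an irreducible invariant cone of dimension $2$. Take $\pi$ and the curve $W$ as above. Let $C$ be the normalization of $W$, and put $\Delta=e\deg W>0$. Lifting $C$ locally to $\tilde V\setminus\{0\}$ and applying $\pi$ gives holomorphic maps $\gamma(\tau)\in V\setminus\{0\}$. Two such maps are related by $\gamma\mapsto h(\tau)\cdot\gamma$, with $h$ holomorphic and nonvanishing. A homogeneous polynomial of weight $k$ which does not vanish identically on $V$ has $k\Delta$ zeros on $C$, counted with multiplicity. This applies to $x_0$, since otherwise invariance would give $V=\{0\}$.

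\item The fields $E$ and $D_0$ span the tangent plane of $V$ at a general point. Hence
\[
\gamma'=a(\tau)E+b(\tau)D_0
\]
with meromorphic $a,b$, whose poles lie among the points $q\in C$ with $\gamma(q)\in\Sigma$. A change of lift adds $e\,dh/h$ to $a\,d\tau$. Therefore $m^{-1}d\ln x_0(\gamma)-a\,d\tau$ is a global meromorphic form on $C$. The residue theorem gives
\[
\Delta=\sum_q{\rm Res}_q\,(a\,d\tau).
\]

\item At such a point $q$ write $y(\gamma)=v\tau^{\mu_q}+\cdots$, with $v\ne0$ and $\mu_q\ge1$. This is possible because $V\not\subset\Sigma$. By (\ref{loc}),
\[
y'=b\lambda\,Y(y),\qquad \lambda'/\lambda=a+b\lambda[1+(m+1)y_2].
\]
The matrix $Y'(0)$ is invertible. So the first equation shows that $Y'(0)v=-\rho_qv$ for a root $\rho_q$ of $\chi$, and that $b\lambda$ has a simple pole with residue $-\mu_q/\rho_q$. The second equation gives ${\rm Res}_q(a\,d\tau)=\mu_q/\rho_q$. Thus $\Delta=\sum_q\mu_q/\rho_q$, and the sum is not empty. By (\ref{key}),
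\begin{equation}\label{less}
(2m+2)\Delta<\sum_q\mu_q .
\end{equation}

\item The polynomial
\[
G=mx_0x_2-(m+1)x_1^2=m^2(m+1)\lambda^2x_0^2\,y_2
\]
has weight $2m+2$. If it vanished on $V$, then (\ref{Y}) would give successively $y_2=y_3=\dots=y_n=0$ on $V$, which is false. So $G$ has $(2m+2)\Delta$ zeros on $C$. But it vanishes to order at least $\mu_q$ at each $q$. This contradicts (\ref{less}). \hfill$\square$
\end{enumerate}

\noindent
{\bf Proposition 3}\\
{\em If (G) holds, then $D_0$ has no invariant cone of dimension $d$ with $2\le d\le n-1$.}

\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item The roots $\rho_1,\dots,\rho_{n-1}$ are linearly independent over $\Q$. Indeed, their linear relations form a Galois submodule of $\Q^{n-1}$. By double transitivity, the only nonzero proper submodules are the constant vectors and the vectors with sum zero. The first is excluded because $\sum\rho_i=nm+n(n-1)/2+1\ne0$. The second is excluded because $\rho_1\ne\rho_2$.

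\item So $Y$ has no resonances, and by Poincar\'e's formal linearization there are formal coordinates $\varphi_i(y)$ with $Y\varphi_i=-\rho_i\varphi_i$. Different monomials in the $\varphi_i$ have different eigenvalues. Hence each $\varphi_i$ is unique up to a factor, and every $Y$-stable ideal of $\C[[y]]$ is generated by such monomials.

By (\ref{loc}), the ideal of an invariant cone in $\C[[\lambda-1,y]]$ is stable under $\partial/\partial\lambda$ and $Y$. It is therefore generated by a $Y$-stable ideal of $\C[[y]]$. Thus the formal branches of the cone at $P$ have the form
\[
L_S=\{\varphi_i=0\ \text{for }i\notin S\},\qquad \dim L_S=|S|+1 .
\]

\item Let $V$ be an irreducible invariant cone of the smallest dimension $d\ge2$, and suppose $d<n$. By Proposition 2, $d\ge3$. By Proposition 1, $V$ meets $\Sigma\setminus\{0\}$. The maps $x_j\mapsto ab^jx_j$ with $a^{p-1}=b^n\ne0$ preserve $E$, multiply $D_0$ by constants, and act transitively on $\Sigma\setminus\{0\}$. So we may assume $P\in V$. Then $V$ has a branch $L_S$ with $2\le|S|\le n-2$.

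\item Take distinct $i,j\in S$ and $l\notin S$. By (G) there is an automorphism $\sigma$ of $\C$ with $\sigma\rho_i=\rho_i$ and $\sigma\rho_j=\rho_l$. The fields $D_0,E,Y$ and the point $P$ are defined over $\Q$. So the conjugate $V^\sigma$ is an invariant cone with the branch $L_{\sigma S}\ne L_S$.

These two branches of $V\cup V^\sigma$ both contain $L_{\{i\}}$. Formation of the singular locus commutes with completion. Hence the singular locus of $V\cup V^\sigma$ is an invariant cone of dimension at least $2$ and less than $d$. This contradicts the choice of $d$. \hfill$\square$
\end{enumerate}

\section{Elimination of Higher Orders and of Variable Coefficients}
In this Section $K\supset\C$ is any differential field whose derivation $\delta$ vanishes on $\C$, and $u$ is a solution of (\ref{eq}) in an extension of $K$. Let $t(u/K)$ be the transcendence degree of $K(u,\dots,u^{(n-1)})$ over $K$. Replacing $K$ by its algebraic closure does not change this number, so we take $K$ algebraically closed.

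Let $I\subset K[x_0,\dots,x_{n-1}]$ be the ideal of relations among $u,\dots,u^{(n-1)}$. Let $J$ be the ideal spanned by the parts $f^*$ of highest weight of the polynomials $f\in I$.

\medskip\noindent
{\bf Proposition 4}\\
{\em The ideal $J$ is stable under $D_0$. Moreover $t(u/K)\ne2$, and if (G) holds, then $t(u/K)\in\{0,1,n\}$.}

\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item If $f\in I$, then $f^\delta+Df\in I$, where $f^\delta$ is obtained by differentiating the coefficients. The part of highest weight of this polynomial is $D_0f^*$, unless $D_0f^*=0$. Hence $D_0J\subset J$.

\item Passing to parts of highest weight preserves the dimension of an ideal. So $J$ defines an invariant cone of dimension $t(u/K)$ over $K$. It is defined over a finitely generated extension of $\Q$, and such a field embeds in $\C$. Since $D_0$ has rational coefficients, we obtain an invariant cone of the same dimension in $\C^n$. Now apply Propositions 2 and 3. \hfill$\square$
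\end{enumerate}

It remains to treat first-order equations with coefficients in $K$. If these coefficients are not constant, they describe a moving curve. We degenerate the family of such curves to the leading part and obtain a cone forbidden by Proposition 2.

\medskip\noindent
{\bf Proposition 5}\\
{\em If $t(u/K)=1$, then $u$ and $u'$ satisfy a nontrivial polynomial relation over $\C$.}

\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item {\em Behavior at poles.} The element $u$ is transcendental over $K$, and its derivatives are algebraic over $K(u)$. Each component of the zero set of $J$ is an invariant cone of dimension at most $1$, so it lies in $\Sigma$.

Consider a place of $K(u,\dots,u^{(n-1)})$ over $K$, with local parameter $\tau$, at which some $u^{(j)}$ has a pole. Let $\nu>0$ be the largest of the pole orders of the $u^{(j)}$ divided by $m+j$. The coefficients $\eta_j$ of $\tau^{-\nu(m+j)}$ in $u^{(j)}$ form a nonzero point of the zero set of $J$. Hence $\eta\in\Sigma$ and $\eta_0\ne0$. It follows that all $u^{(j)}$ are integral over $K[u]$, and that every Puiseux expansion at $u=\infty$ has the form
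\begin{equation}\label{pu}
u^{(j)}=(m)_j\zeta^ju^{1+j/m}+\text{lower powers of }u,\qquad\zeta^n=1 .
\end{equation}

\item {\em Coordinates of the curve.} Let $x^1,\dots,x^M$ be the conjugates of $(u,\dots,u^{(n-1)})$ over $K(u)$. The algebraic closure of $K(u)$ has two commuting derivations: $\partial=\partial/\partial u$, and $\delta_K$, which extends $\delta|_K$ and annihilates $u$. Since $\delta=\delta_K+u'\partial$, every conjugate satisfies
\begin{equation}\label{star}
\delta_Kx^i_j=(Dx_j)(x^i)-x^i_1\,\partial x^i_j .
\end{equation}
Define
\[
\Phi=\prod_{i=1}^M\Big(T-\sum_{j=1}^{n-1}\ell_jx^i_j\Big)\in K[u,T,\ell].
\]
Give the coefficient of $u^aT^b\ell^\beta$ the weight $d=\sum(m+j)\beta_j-ma$. By (\ref{pu}), all nonzero coefficients have $d\ge0$, and those with $d=0$ lie in $\C$.

Let $c_1,\dots,c_s$ be the coefficients of positive weight, with weights $d_1,\dots,d_s$. It suffices to prove that they all lie in $\C$. Suppose that they do not. The $x^i_j$ are algebraic over $\C(c,u)$, so (\ref{star}) shows that the $\delta c_k$ are algebraic over $\C(c)$. Thus $K_1=\C(c,\delta c)$ is a differential field, finite over $\C(c)$.

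\item {\em Scaling.} Adjoin a transcendental constant $\varepsilon$. Replace $x^i_j$ by $\varepsilon^{w_j}x^i_j$, including $u=x^i_0$, and replace $\delta$ by $\varepsilon^e\delta$. We keep the same letters for the scaled objects. Then $c_k$ is multiplied by $\varepsilon^{ed_k}$. Equation (\ref{star}) holds with $D$ replaced by a field $D_\varepsilon$ which is polynomial in $x$ and $\varepsilon$ and equals $D_0$ at $\varepsilon=0$.

Let $A=\C[\varepsilon,c_1,\dots,c_s]$, and let $B$ be generated over $A$ by all $\delta^lc_k$, $l\ge1$. These are subrings of $K_1[\varepsilon]$, graded by the degree in $\varepsilon$ and generated by elements of positive degree. The derivation $\delta$ preserves $B$ and has degree $e$.

\item {\em The ring $B$ is finite over $A$.} Let $O\supset A$ be a discrete valuation ring of $K_1(\varepsilon)$, with maximal ideal $\mathfrak m$. Let $O'$ be the integral closure of the localization $O[u]_{\mathfrak m[u]}$ in the field generated over $K_1(\varepsilon,u)$ by all $x^i_j$. The $x^i_j$ are integral over $A[u]$, so they lie in $O'$. The derivation $\partial$ preserves $O[u]_{\mathfrak m[u]}$, hence also $O'$.

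The ring generated by $\varepsilon$ and all $\partial^lx^i_j$ is thus contained in $O'$, and by (\ref{star}) it is stable under $\delta_K$. Therefore the coefficients of $\delta_K^l\Phi$ with respect to $T,\ell$ lie in $O'\cap K_1(\varepsilon)[u]=O[u]$. This proves $B\subset O$.

The integral closure of $A$ in $K_1(\varepsilon)$ is finite over $A$ and is an intersection of such rings $O$. So it contains $B$, and $B$ is finite over $A$.

\item {\em A special point.} By our assumption, $\dim B=1+{\rm trdeg}_\C K_1\ge2$. So the cone $\{\varepsilon=0\}$ in ${\rm Spec}\,B$ has positive dimension, and it is invariant under $\delta$. Embed ${\rm Spec}\,B$ in an affine space by homogeneous generators and apply Proposition 1. We obtain a point $z$ other than the vertex, and $\kappa\in\C$, such that
\[
\varepsilon(z)=0,\qquad(\delta c_k)(z)=\kappa\,d_k\,c_k(z)\quad\text{for all }k.
\]
Denoting evaluation at $z$ by a bar, we can write this as
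\begin{equation}\label{eul}
\overline{\delta_K\Phi}=\kappa\Big(\sum_j(m+j)\ell_j\frac{\partial}{\partial\ell_j}-mu\frac{\partial}{\partial u}\Big)\bar\Phi .
\end{equation}

\item {\em The limit curves.} Choose $O$ as in step 4 dominating the local ring of $B$ at $z$. Choose a maximal ideal $\mathfrak n$ of $O'$. It is a minimal prime of the $\partial$-stable ideal $\mathfrak mO'$, so reduction modulo $\mathfrak n$ commutes with $\partial$. The reductions $\bar x^i_j$ are algebraic functions of $u$ over $\C$, and $\bar\Phi=\prod_i(T-\sum_j\ell_j\bar x^i_j)$.

Put $X=D_0-\kappa E$. Divide (\ref{eul}) by $\bar\Phi$ and use the reduction of (\ref{star}). The result is
\[
\sum_{i=1}^M\frac{\sum_j\ell_j\big[(Xx_j)(\bar x^i)-(Xx_0)(\bar x^i)\,\partial\bar x^i_j\big]}{T-\sum_j\ell_j\bar x^i_j}=0 .
\]
Terms with equal denominators have equal numerators. Taking residues in $T$, we see that every bracket vanishes. Thus $X$ is tangent to each of the algebraic curves $u\mapsto\bar x^i(u)$ in $\C^n$.

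\item {\em The contradiction.} If all these curves were cones, each $\bar x^i_j$ would be a constant multiple of $u^{1+j/m}$. Then all $c_k(z)$ would vanish, and $z$ would be the vertex by step 4. So one of the curves, say $Z$, is not a cone, and the closure $V$ of $\C^*\cdot Z$ is a cone of dimension $2$.

Let $f$ be a homogeneous polynomial vanishing on $V$. Then $D_0f=Xf+\kappa Ef$ vanishes on $Z$. Being homogeneous, it vanishes on $V$. So $V$ is invariant, contrary to Proposition 2. \hfill$\square$
\end{enumerate}

\section{Reduction of SEsM to Its Specific Case with One Simple Equation}
We first describe the autonomous first-order equations which can occur.

\medskip\noindent
{\bf Proposition 6}\\
{\em If $u$ is a solution of (\ref{eq}) with $t(u/\C)=1$, then (i)--(iv) of the Theorem hold.}

\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item Apply step 1 of the previous proof with $K=\C$. The minimal polynomial $F$ of $u'$ over $\C(u)$ has coefficients in $\C[u]$, which gives (i). Its roots are Puiseux series $\psi=m\zeta u^{1+1/m}+\cdots$ with $\zeta^n=1$. Each root satisfies (\ref{eq}) when $u^{(j)}$ is replaced by $(\psi\partial)^ju$.

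\item Let $\psi\ne\tilde\psi$ be two such series solutions with the same $\zeta$. Write
\[
(\tilde\psi\partial)^ju-(\psi\partial)^ju=\zeta^{j-1}a_ju^{1+(j-\rho)/m}+\cdots,
\]
where $\rho>0$ is chosen so that $a_1\ne0$. Then $a_{j+1}=(m+j-\rho)a_j+(m+1)_ja_1$. By induction,
\[
a_j=a_1\frac{(m+1)_j-(m-\rho)_j}{\rho+1}.
\]
The terms of $Q$ contribute only lower powers of $u$, so (\ref{eq}) gives $a_n=0$. Hence $\chi(\rho)=0$.

\item We find the real roots of $\chi$. Put $s=m-\rho$. For $s>0$, the equation $(s)_n=(m+1)_n$ has only the simple root $s=m+1$, which is removed in (\ref{chi}). For $1-n\le s\le0$ we have $|(s)_n|\le(n-1)!<(m+1)_n$. For $s<1-n$ we have $(s)_n=(-1)^n(1-n-s)_n$. So $\chi$ has no real root if $n$ is odd, and only the real root $2m+n$ if $n$ is even.

\item For odd $n$, steps 2 and 3 show that there is at most one series for each $\zeta$, hence at most $n$ in all. Different polynomials $F$ have no common root. This gives (iii).

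\item Let $m$ be an integer and put $\tau=u^{-1/m}$. Every root $\psi$ lies in $\C((\tau))$. Otherwise $\psi$ and one of its conjugates over $\C((\tau))$ would first differ at a non-integer $\rho$, contrary to steps 2 and 3. The pole orders $m$ and $m+1$ of $u$ and $\psi$ in $\tau$ are coprime. So $\tau$ is a local parameter at each pole of $u$ on the compact Riemann surface of $F=0$, and there $d\tau/d\xi=-\zeta+O(\tau)$.

At all other points the vector field $d/d\xi$ is holomorphic, since it preserves $\C[u,\dots,u^{(n-1)}]$ and hence its integral closure. A compact Riemann surface with a nonzero holomorphic vector field has genus $0$ or $1$. In genus $1$, $u$ is elliptic. In genus $0$, take a global coordinate $v$ whose pole is at a pole of $u$. Then $v'$ is a polynomial of degree $2$ in $v$, and an affine change gives $v'=v^2+a$. This proves (ii).

\item Let $n$ be odd and $p=2$, so that $m=n$. Each pole of $u$ accounts for $n$ roots $\psi$. By step 4, $F$ is unique and $u$ has a single pole on its Riemann surface, of order $n$. This gives the two formulas in (iv). The flow of $d/d\xi$ is transitive outside its zeros, which gives uniqueness up to a shift. \hfill$\square$
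\end{enumerate}

\noindent
{\bf Proof of the Theorem}
\begin{enumerate}
\item Let $u\in K_N$ for an $r$-chain, where $r=2$, or $r=n-1$ and (G) holds. Since $u$ is nonconstant, there is a last index $i<N$ such that $u$ is transcendental over $K_i$. Then $u$ and its derivatives are algebraic over $K_{i+1}$. We look for a differential field $K$ with $t(u/K)=1$.

\item If the step is of kind (a), then $1\le t(u/K_i)\le r$. Proposition 4 gives $t(u/K_i)=1$.

\item If the step is of kind (b), we may assume that the linear equation is homogeneous, at the cost of raising its order by one. On a smaller disc, $K_{i+1}$ lies in a Picard--Vessiot extension $L$ of $K_i$. We use the Galois correspondence for $L$ \cite{ps}.

Some coefficient $g$ of the minimal polynomial of $u$ over $L$ is transcendental over $K_i$. So $g$ is not fixed by the identity component of the Galois group. A connected complex linear algebraic group is generated by its connected one-dimensional subgroups. Hence one such subgroup $H$ does not fix $g$.

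Put $K=L^H$. Then $L$ has transcendence degree $1$ over $K$, and $K$ is algebraically closed in $L$. So $g$, and with it $u$, is transcendental over $K$. Thus $t(u/K)=1$.

\item In both cases Proposition 5 gives $t(u/\C)=1$, and Proposition 6 completes the proof. \hfill$\square$
\end{enumerate}

\section{Simple Equations of Arbitrary Lower Order}
For $n=3$ the Theorem already allows every order below $n$. For larger $n$ we verify (G) in the following cases.

\medskip\noindent
{\bf Proposition 7}\\
{\em Condition (G) holds for $n=5$, $p=2$. For each odd $n$, it holds for all $p$ outside a set of density zero.}

\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item Let $n=2k+1$, $f(t)=t\prod_{j=1}^k(t^2-j^2)$ and $t_0=m+k+1$. The substitution $\rho=m+k-t$ turns $\chi$ into $g(t)=(f(t)-f(t_0))/(t-t_0)$.

\item For $n=5$, $p=2$ we have $t_0=8$ and
\[
g=t^4+8t^3+59t^2+472t+3780\equiv(t-5)(t^3+2t^2+3t+3)\pmod{11}.
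\]
The cubic has no root modulo $11$, so the Galois group contains a $3$-cycle. Since $\chi$ has no real roots, complex conjugation is a double transposition. These two elements generate $A_4$, which is doubly transitive.

\item In general, $f$ has one simple critical point between each two consecutive roots. For non-integer $t>0$ we have $|f(t+1)/f(t)|=|t+k+1|/|t-k|>1$, and $f$ is odd. Hence the critical values are distinct. So $f(t)-T$ has Galois group $S_n$ over $\Q(T)$ \cite[Sect.~4.4]{se}. Treating $p$ as an indeterminate, $g$ has group $S_{n-1}$ over $\Q(t_0)=\Q(p)$. By Hilbert's irreducibility theorem \cite[Ch.~3]{se}, the group is unchanged for all integers $p$ outside a set of density zero. \hfill$\square$
\end{enumerate}

\section{A Method Which Is Not a Specific Case of the Finite SEsM}
The traveling waves of the Kuramoto--Sivashinsky equation satisfy
\begin{equation}\label{ks}
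\nu u'''+bu''+\mu u'+\tfrac12u^2+A=0,\qquad\nu\ne0 .
\end{equation}
Eremenko \cite{e06} proved that its only nonconstant solutions meromorphic in the plane are those found by Kuramoto and Tsuzuki \cite{kt} and by Kudryashov \cite{k88,k90}, together with a rational solution for $b=\mu=A=0$. For $\mu\ne0$ they exist only if
\begin{equation}\label{list}
\frac{b^2}{\mu\nu}\in\Big\{0,\ \frac{144}{47},\ \frac{256}{73},\ 16\Big\};
\end{equation}
see also \cite{cm09}.

The classical method of exponential series is as follows. Let $\mu\ne0$ and $u_0^2=-2A$. Let $k\ne0$ be a root of largest modulus of $\Lambda(k)=\nu k^3+bk^2+\mu k+u_0$. One sets
\begin{equation}\label{ser}
u=u_0+\sum_{j\ge1}a_j\exp(jk\xi),\qquad a_1=1,\qquad\Lambda(jk)\,a_j=-\frac12\sum_{i=1}^{j-1}a_ia_{j-i}\quad(j\ge2).
\end{equation}

\medskip\noindent
{\bf Proposition 8}\\
{\em The nonconstant solutions of (\ref{ks}) obtainable by SEsM with finitely many simple equations, each of lower order or linear, are exactly the known meromorphic ones. If $\mu\ne0$ and (\ref{list}) fails, then (\ref{ks}) is strongly minimal, and (\ref{ser}) is an exact solution which cannot be obtained in this way.}

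\medskip\noindent
{\bf Proof}
\begin{enumerate}
\item By part (iv) of the Theorem, every such solution is meromorphic in the plane, so Eremenko's result applies. Conversely, the known solutions lie in $1$-chains.

\item Let $\mu\ne0$, and suppose that (\ref{list}) fails. If $t(u/K)=1$ for some solution and some $K$, then Propositions 5 and 6 give a nonconstant meromorphic solution, which does not exist. By Proposition 4, $t(u/K)\in\{0,3\}$ for all $u$ and $K$. This is strong minimality.

\item By the choice of $k$, there is $\theta>0$ with $|\Lambda(jk)|\ge\theta$ for all $j\ge2$. So $\sum a_js^j$ is majorized by the analytic solution of $w=s+w^2/(2\theta)$ with $w(0)=0$. Hence (\ref{ser}) converges in a half-plane, and substitution shows that it is a nonconstant solution of (\ref{ks}). By step 1 it lies in no $2$-chain. \hfill$\square$
\end{enumerate}

\section{Concluding Remarks}
We have bounded from above the set of solutions which SEsM can produce for the equations (\ref{eq}).
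\begin{itemize}
\item The methods of \cite{d25}, within the orders stated in the Theorem, and all their finite combinations give nothing beyond one autonomous first-order simple equation. For odd $n$ its degree is bounded in advance, so one finite algebraic system decides whether such a solution exists.

\item Proposition 8 answers the closing question of \cite{d25} for the finite SEsM.

\item The assumption $n\ge3$ is necessary. The solutions of the Fisher equation of the form $\exp(2a\xi)\,\wp(\exp(a\xi)+\text{const};0,g_3)$ \cite{az} lie in $1$-chains, but for $g_3\ne0$ they satisfy no autonomous first-order algebraic equation.

\item For $n=3$, and whenever (G) holds, the permitted order $n-1$ is plainly the largest possible. For $n=4$ the order $2$ is also the largest possible. Indeed, $u''''=c_0u^p$ has the first integral $u'u'''-\frac12(u'')^2-c_0u^{p+1}/(p+1)$, so all its solutions lie in $3$-chains. By Proposition 2, its only invariant algebraic curves lie in $\Sigma$.

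\item Three questions remain open. We have not decided whether simple equations of orders $3,\dots,n-1$ give new solutions for odd $n$ when (G) fails. We have no bound on the degree of $F$ for even $n$. We have not treated solutions with several independent phases.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{k05} N. A. Kudryashov, Chaos Solitons Fractals 24 (2005) 1217--1231.
\bibitem{v21} N. K. Vitanov, Z. I. Dimitrova, K. N. Vitanov, Entropy 23 (2021) 10.
\bibitem{d25} Z. I. Dimitrova, Five specific cases of the Simple Equations Method (SEsM), arXiv:2504.16660.
\bibitem{e06} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation, arXiv:nlin/0504053.
\bibitem{mc03} M. Musette, R. Conte, Analytic solitary waves of nonintegrable equations, arXiv:nlin/0302051.
\bibitem{dem} M. V. Demina, Classifying algebraic invariants and algebraically invariant solutions, Chaos Solitons Fractals 140 (2020) 110219.
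\bibitem{lv} J. Llibre, C. Valls, The Michelson system is neither global analytic, nor Darboux integrable, Physica D 239 (2010) 414--419.
\bibitem{ni} K. Nishioka, Nagoya Math. J. 109 (1988) 63--67.
\bibitem{um} H. Umemura, Nagoya Math. J. 117 (1990) 125--171.
\bibitem{df} M. DeVilbiss, J. Freitag, Generic differential equations are strongly minimal, arXiv:2106.02627.
\bibitem{ja} R. Jaoui, On the density of strongly minimal algebraic vector fields, arXiv:2301.06362.
\bibitem{bott} R. Bott, On a topological obstruction to integrability, Proc. Sympos. Pure Math. 16 (1970) 127--131.
\bibitem{cs} C. Camacho, P. Sad, Ann. of Math. 115 (1982) 579--595.
\bibitem{jo} J.-P. Jouanolou, \'Equations de Pfaff alg\'ebriques, Lecture Notes in Math. 708, Springer, 1979.
\bibitem{ls} A. Lins Neto, M. G. Soares, J. Differential Geom. 43 (1996) 652--673.
\bibitem{cp} S. C. Coutinho, J. V. Pereira, J. Reine Angew. Math. 594 (2006) 117--135.
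\bibitem{s66} A. Seidenberg, Derivations and integral closure, Pacific J. Math. 16 (1966) 167--173.
\bibitem{s67} A. Seidenberg, Differential ideals in rings of finitely generated type, Amer. J. Math. 89 (1967) 22--42.
\bibitem{ps} M. van der Put, M. F. Singer, Galois Theory of Linear Differential Equations, Springer, 2003.
\bibitem{se} J.-P. Serre, Topics in Galois Theory, Jones and Bartlett, 1992.
\bibitem{kt} Y. Kuramoto, T. Tsuzuki, Progr. Theoret. Phys. 55 (1976) 356--369.
\bibitem{k88} N. A. Kudryashov, J. Appl. Math. Mech. 52 (1988) 361--365.
\bibitem{k90} N. A. Kudryashov, Phys. Lett. A 147 (1990) 287--291.
\bibitem{cm09} R. Conte, M. Musette, Elliptic general analytic solutions, arXiv:0903.2009.
\bibitem{az} M. J. Ablowitz, A. Zeppetella, Bull. Math. Biol. 41 (1979) 835--840.
\end{thebibliography}

\end{document}
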